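\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Ao}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathbf U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}

\title[Stable vs unstable canonical bases]{Stable vs unstable canonical bases for Birman--Wenzl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

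\begin{document}

\begin{abstract}
Fishel and Grojnowski conjectured that their canonical basis of the Birman--Wenzl algebra matches Lusztig's canonical bases in tensor powers of the vector representation. We show that this is false for symplectic quantum groups, and that no other basis works in all ranks. On the positive side, the module of tangles with $2n$ endpoints has an essentially unique basis which specializes to the dual canonical basis of invariant tensors in large rank. We prove that it does so for $\spp_{2k}$ if and only if $n\le 2k+1$. The same inequality is necessary and sufficient for a transfer map from $\spp_{2k+2}$ to $\spp_{2k}$ to preserve dual canonical bases. A closed formula is given for a basis element which fails outside this range.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

In \cite{GL92}, Grojnowski and Lusztig related the Kazhdan--Lusztig basis of the Hecke algebra of the symmetric group to the canonical bases of representations of quantum $\mathfrak{gl}_N$. A single basis of the Hecke algebra serves for every $N$. In the same spirit, the transfer maps between $q$-Schur algebras \cite{L99, L00} send canonical basis elements to canonical basis elements or to zero, as conjectured by Lusztig and proved by Schiffmann and Vasserot \cite{SV00} (also see \cite{M12}).

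For the symplectic and orthogonal quantum groups, the Hecke algebra is replaced by the Birman--Wenzl algebra $BW_m$ \cite{BW89, Mu87}. It has a second parameter $r$, whose specialization records the rank. Fishel and Grojnowski \cite{FG95} constructed a canonical basis of $BW_m$ and of its irreducible modules (see \cite{CS22} for a counterpart for $q$-Brauer algebras). They conjectured that, once carried over to tensor space, these bases agree with those of \cite[Chapter 27]{L93}.

\subsection{}

The conjecture is stated informally in \cite{FG95}, so let us say how we read it. We test it on the $BW_{2n}$-module $\Delta_n$ of tangles with $2n$ endpoints, which corresponds to the trivial representation. Let $V$ be the vector representation of quantum $\spp_{2k}$. There is a specialization map $F_k$ from $\Delta_n$ onto the invariants of $V^{\otimes 2n}$, and the invariants carry Lusztig's dual canonical basis. We call a basis of $\Delta_n$ \emph{adapted to rank $k$} if its nonzero images under $F_k$ are proportional to pairwise distinct dual canonical basis elements. Other readings are discussed in Remark~\ref{rem:readings}.

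The basis of \cite{FG95} turns out not to be adapted to any rank $k\ge2$, already for $n=2$. That example could be an accident of normalization. The real problem is whether \emph{some} basis is adapted to all ranks, as in type $A$, and we show that for $n\ge4$ there is none.

The obstruction is an explicit invariant tensor $W_n$, a ring made of $n$ copies of the four-valent vertex of Kauffman and Vogel \cite{KV92}. To turn it into a dual canonical basis element one has to add $[2k+1-n]$ times a row of cups if $n\le 2k+1$, and nothing if $n\ge 2k+1$. No formula in $q$ and $r$ can do both. A correction of the same shape, a ring minus a row of cups, was found by Khovanov and Kuperberg \cite{KK99} for the $\mathfrak{sl}_3$ webs of \cite{Ku96}.

\subsection{}

We then show that nothing goes wrong before the ring does. We introduce a transfer map from the invariants for $\spp_{2k+2}$ to those for $\spp_{2k}$, and prove that it preserves the dual canonical bases exactly when $n\le 2k+1$ (Theorem~\ref{thm:transfer}). This gives a \emph{stable canonical basis} of $\Delta_n$, which is independent of $r$. Up to scalars it is the only basis adapted to infinitely many ranks, and it is adapted to rank $k$ if and only if $n\le 2k+1$ (Theorems~\ref{thm:stable} and \ref{thm:unique}). This range is about twice as large as the range $n\le k$ in which $F_k$ loses no information.

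Defining a limit basis through transfer maps is an idea of Lusztig, developed in \cite{L99, L00, SV00, M12}. The arguments there are geometric, while ours rest on an estimate for Clebsch--Gordan coefficients at $q=0$ which comes from Kashiwara's crystal bases \cite{K91}. For $k=1$ the dual canonical basis consists of the crossingless matchings, by Frenkel and Khovanov \cite{FK97}. We do not treat the orthogonal groups.

\subsection{}

Here is a plan of the paper. In Section~\ref{sec:examples} we fix conventions and compute two families of dual canonical basis elements. The first disproves the conjecture, and the second depends on the rank. In Section~\ref{sec:transfer} we define the transfer map and determine when it preserves dual canonical bases. In Section~\ref{sec:stable} we construct the stable canonical basis, prove its uniqueness, and find the ranks to which it is adapted.

\section{Rank dependence of the dual canonical basis}\label{sec:examples}

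In this section we show that the basis of \cite{FG95} does not specialize to the dual canonical basis, and we compute the element attached to a ring.

\subsection{Preliminaries on tensor space}

Let $\A=\Z[q,q^{-1}]$, $z=q-q^{-1}$ and $[m]=(q^m-q^{-m})/z$ for $m\in\Z$. Set $[m]_+=[\max(m,0)]$. Let $\Ao\subset\Q(q)$ be the ring of functions regular at $q=0$.

Fix $k\ge1$. The \emph{letters} are
\[
1<2<\dots<k<\bar k<\dots<\bar2<\bar1 ,
\]
with $\bar{\bar a}=a$, $\wt i=\ve_i$ and $\wt\bar i=-\ve_i$. Here $\ve_1,\dots,\ve_k$ are orthonormal. The simple roots are $\alpha_i=\ve_i-\ve_{i+1}$ for $i<k$, and $\alpha_k=2\ve_k$. Put $\rho=(k,\dots,1)$ and
\[
h(a)=k-(\rho,\wt a).
\]
Thus $h$ is increasing, takes the values $0,\dots,k-1,k+1,\dots,2k$, and satisfies $h(a)+h(\bar a)=2k$.

Let $\U$ be the quantum group of $\spp_{2k}$ over $\Q(q)$, with $K_i$ acting on weight $\mu$ by $q^{(\alpha_i,\mu)}$. We use the coproduct of \cite{K91},
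\[
E_i\mapsto E_i\otimes K_i^{-1}+1\otimes E_i,\qquad F_i\mapsto F_i\otimes1+K_i\otimes F_i .
\]
The module $V$ has basis $v_a$ indexed by the letters. We have $F_iv_a=v_b$ and $E_iv_b=v_a$ if $\wt a-\wt b=\alpha_i$, and all other $E_iv_a$, $F_iv_a$ vanish.

The monomials $v_u$, for words $u$ of length $m$, form a basis of $V^{\otimes m}$. We often write $v_av_b$ for $v_a\otimes v_b$. Let $(\cdot,\cdot)$ be the symmetric bilinear form for which the monomials are orthonormal. It is contravariant, so the transpose of a $\U$-homomorphism is a $\U$-homomorphism. The $\Ao$-span $\cL$ of the monomials is a crystal lattice. We write $\val x$ for the largest $j$ with $x\in q^j\cL$, and $x\equiv y$ if $x-y\in q\cL$.

Let $I_k(n)\subset V^{\otimes 2n}$ be the space of invariants. Let $\T_k(n)$ be the set of words of length $2n$ and weight $0$ all of whose prefixes have dominant weight. Then $\dim I_k(n)=|\T_k(n)|$. We have $\T_k(n)\subset\T_{k+1}(n)$, with equality for $k\ge n$, and we set $\T(n)=\T_n(n)$.

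We recall the following from \cite[\S\S27.2--27.3]{L93}, where $v=q^{-1}$ and the tensor factors are written in the opposite order. There is an antilinear involution $\Psi$ on each $V^{\otimes m}$, built from the quasi-$R$-matrix, and a canonical basis $b_u$ fixed by $\Psi$. This basis is unitriangular with respect to the $v_u$, with off-diagonal entries in $q\Z[q]$. The kernel of the projection of $V^{\otimes2n}$ to its coinvariants is spanned by the $b_u$ with $u\notin\T_k(n)$.

Let $b_u^*$ be the dual basis, and define $\psi$ by $(\psi x,y)=\overline{(x,\Psi y)}$. We shall use three properties.
\begin{enumerate}
\item[(B1)] $\psi b_u^*=b_u^*$ and $b_u^*\equiv v_u$. If $x$ has coefficients in $\A$, $\psi x=x$ and $x\equiv v_u$ (respectively, $x\equiv0$), then $x=b_u^*$ (respectively, $x=0$).
\item[(B2)] The $b_\tau^*$ with $\tau\in\T_k(n)$ form a basis of $I_k(n)$, its \emph{dual canonical basis}. They also form an $\A$-basis of the invariants with coefficients in $\A$.
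\item[(B3)] $\psi$ preserves isotypic components. If $f:V^{\otimes l}\to V^{\otimes m}$ is a $\U$-homomorphism, then $\psi(1\otimes f\otimes1)\psi=1\otimes\psi f\psi\otimes1$, with any number of identity factors on either side.
\end{enumerate}
It is convenient to set $b_\tau^*=0$ for $\tau\in\T(n)\setminus\T_k(n)$.

\subsection{Tangles and invariant tensors}

Define $\gamma_i=(-q)^{i-1}$ and $\gamma_{\bar i}=-q^{2k}/\gamma_i$, so that $\val\gamma_a=h(a)$. The invariant in $V\otimes V$ is
\[
c=\sum_a\gamma_a\,v_av_{\bar a}=b^*_{1\bar1}.
\]
Put $\ev=-q^{-2k}(c,\cdot)$ and $e=c\circ\ev$. Then $\ev(c)=1-[2k+1]$. Let $R$ be the braiding on $V\otimes V$ (cf. \cite{RTF90}). In our conventions,
\begin{align}
R(v_av_b)&=q^{(\wt a,\wt b)}v_bv_a+z\,\delta_{a<b}\,v_av_b+zq^{-2k}\delta_{b,\bar a}\sum_{t<b}\gamma_a\gamma_t\,v_tv_{\bar t},\label{eq:R}\\
R^{-1}(v_av_b)&=q^{-(\wt a,\wt b)}v_bv_a-z\,\delta_{a>b}\,v_av_b-zq^{-2k}\delta_{b,\bar a}\sum_{t>b}\gamma_a\gamma_t\,v_tv_{\bar t}.\label{eq:Rinv}
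\end{align}
Here $\delta_{a<b}$ is $1$ if $a<b$ and $0$ otherwise. We have $R-R^{-1}=z(1-e)$, and $R$ acts on the irreducible summands of $V\otimes V$ by $q$, $-q^{-1}$ and $-q^{-2k-1}$. Hence $\psi R\psi=R^{-1}$ and $\psi e\psi=e$.

By (B3), inserting $c$ at any position commutes with $\psi$. Since $e=c\circ\ev$, so does applying $\ev$ to two adjacent factors. In particular $c^{\otimes n}=b^*_{(1\bar1)^n}$.

Let $\Lambda=\Q(q)[r,r^{-1}]$, and let $\Delta_n$ be the Kauffman skein module over $\Lambda$ of tangles in a half plane with $2n$ endpoints. It is a module over $BW_{2n}$, whose generators satisfy $g_i-g_i^{-1}=z(1-e_i)$ and $g_ie_i=r^{-1}e_i$. For a perfect matching $d$ of $\{1,\dots,2n\}$ we define a tangle $T_d$ recursively. If $\{1,j\}\in d$, and $d_0$ is the matching left after deleting this arc, then
\[
T_d=g_{j-1}\cdots g_3g_2\,(\cup\otimes T_{d_0}).
\]
Thus $T_d$ has the minimal number of crossings, and its strands lie in layers ordered by their left endpoints. The $T_d$ form a $\Lambda$-basis of $\Delta_n$ \cite{MW}.

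At $r=-q^{2k+1}$ the algebra $BW_{2n}$ acts on $V^{\otimes2n}$, with $g_i$ and $e_i$ acting by $R$ and $e$ in positions $i,i+1$ \cite{W90}. The specialization map $F_k:\Delta_n\to I_k(n)$ is given by
\begin{equation}\label{eq:td}
r\mapsto-q^{2k+1},\qquad T_d\mapsto t_d:=R_{j-1}\cdots R_2\,(c\otimes t_{d_0}).
\end{equation}
The $t_d$ span $I_k(n)$, because they do so at $q=1$ by Weyl's first fundamental theorem. Let $\bar t_d$ be defined by the same recursion with $R^{-1}$ in place of $R$. Then $\psi t_d=\bar t_d$, so $F_k$ intertwines the mirror image involution of $\Delta_n$ with $\psi$.

\subsection{Incompatibility with the Fishel--Grojnowski basis}

Consider the operator
\[
X=q+q^{-1}e-R=q^{-1}+qe-R^{-1}.
\]
It commutes with $\psi$, and it vanishes if $k=1$. Put $L_{ab}=\gamma_bX(v_{\bar a}v_b)$. Let $s(a,b)$ be $1$ if $a>b$ and $-1$ if $a<b$. By \eqref{eq:R} we have $L_{a\bar a}=0$ and
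\begin{align}
L_{ab}&=\gamma_b\big(q^{s(\bar a,b)}v_{\bar a}v_b-v_bv_{\bar a}\big)\qquad(b\ne a,\bar a),\label{eq:Lab}\\
L_{aa}&=\gamma_aq^{s(\bar a,a)}v_{\bar a}v_a+\sum_{t\ne a}\gamma_tq^{s(a,t)}v_tv_{\bar t}.\label{eq:Laa}
\end{align}
For $k\ge2$ it follows that
\begin{equation}\label{eq:valL}
\val L_{ab}=h(b)-\delta_{\bar a<b}\ \ (b\ne a,\bar a),\qquad \val L_{aa}=1\ \ (a\ne1),\qquad L_{11}\equiv-v_2v_{\bar2}.
\end{equation}
So every $L_{ab}$ lies in $\cL$. Its valuation is $0$ exactly when $b=1$ and $a\ne\bar1$, or when $(a,b)=(\bar1,2)$.

For $n=2$ we write $t_0,t_1,t_2$ for the $t_d$ with $\{1,2\}$, $\{1,3\}$, $\{1,4\}\in d$ respectively. Thus $t_0=c\otimes c$, $t_1=R_2t_0$, and $t_2=e_2t_0=\sum_a\gamma_av_a\otimes c\otimes v_{\bar a}$. Only $t_1$ has a crossing.

\begin{prop}\label{prop:FG}
The basis of \cite{FG95} is not adapted to any rank $k\ge2$. More precisely, the dual canonical basis of $I_k(2)$ consists of $t_0$, $t_2$ and
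\[
b^*_{12\bar2\bar1}=t_1-q\,t_0-q^{-1}t_2=\bar t_1-q^{-1}t_0-q\,t_2 .
\]
\end{prop}

\begin{proof}
The vectors $t_0\equiv v_{1\bar11\bar1}$ and $t_2\equiv v_{11\bar1\bar1}$ are fixed by $\psi$. Both displayed expressions are equal to
\[
-X_2t_0=-\sum_{a,b}\gamma_a\,v_a\otimes L_{ab}\otimes v_{\bar b},
\]
which is also fixed by $\psi$. By \eqref{eq:valL} only the term $a=b=1$ survives modulo $q$, and it gives $v_{12\bar2\bar1}$. Now apply (B1).

A basis element of \cite{FG95} is a tangle with the minimal number of crossings, plus a combination of such tangles with fewer crossings. As for the Kazhdan--Lusztig basis, the coefficients all lie in $q\Z[q]$, or all in $q^{-1}\Z[q^{-1}]$, according to the choice of parameter. For either choice, and for either sign of the crossing, the image of the element with one crossing is not proportional to any of the three vectors above.
\end{proof}

\begin{rem}\label{rem:readings}
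Transposing $F_k$ embeds the coinvariants, with their canonical basis, in the specialization of the dual of $\Delta_n$. Comparing bases there is equivalent to what we do.

One might instead compose $F_k$ with the projection to the coinvariants. That does not rescue the conjecture. The coordinates of $t_0$ in the canonical basis of the coinvariants are the $(t_0,b_\tau^*)$, and two of them are nonzero: $(t_0,t_0)=(c,c)^2$ and $(t_0,t_2)=-q^{2k}(c,c)$.
\end{rem}

\subsection{The ring}

The homomorphism $(X\otimes1)(1\otimes c):V\to V^{\otimes3}$ sends $v_{\bar a}$ to $\sum_bL_{ab}\otimes v_{\bar b}$. Starting from $c$, apply this homomorphism $n$ times, each time to the last factor but one. Then apply $\ev$ to the last two factors. The result is the $\psi$-fixed invariant
\begin{equation}\label{eq:W}
W_n=\sum_{a_0,\dots,a_n=a_0}\theta_{a_0}\,L_{a_0a_1}\otimes L_{a_1a_2}\otimes\dots\otimes L_{a_{n-1}a_n},
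\end{equation}
where $\theta_a=\gamma_{\bar a}/\gamma_a=-q^{2k-2h(a)}$. For $n\ge4$ we set
\[
Y_n=W_n+[2k+1-n]\,c^{\otimes n},\qquad
\tau_n=1\,2\,1\,\bar2\,(2\,\bar2)^{n-4}\,2\,\bar1\,\bar2\,\bar1\in\T_2(n).
\]

\begin{prop}\label{prop:ring}
For all $k\ge1$ and $n\ge4$ we have
\[
(-1)^n\,b^*_{\tau_n}=W_n+[2k+1-n]_+\,c^{\otimes n}=Y_n+[n-2k-1]_+\,c^{\otimes n}.
\]
\end{prop}

\begin{proof}
The second equality is clear. For $k=1$ all three expressions vanish, so let $k\ge2$. We compute \eqref{eq:W} modulo $q\cL$, writing $a=a_0$.

Consider first a constant sequence. If $a$ is unbarred, then $\val\theta_a\ge2$ and the term is $\equiv0$. If $a$ is barred, then \eqref{eq:Laa} gives $\val(L_{aa}-qc)\ge h(a)-1\ge1$. Hence
\[
\val\theta_a\big(L_{aa}^{\otimes n}-q^nc^{\otimes n}\big)\ge(2k-2h(a))+(h(a)-1)+(n-1)\ge n-2>0 .
\]
So the constant sequences contribute $-\sum_{i=1}^kq^{n-2i}c^{\otimes n}$.

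Now take a nonconstant sequence with nonzero term, and let $b$ be its last entry different from $a$. The corresponding factor $L_{ba}$ is nonzero, so $b\ne\bar a$, and
\[
\val(\theta_aL_{ba})=h(\bar a)-\delta_{\bar b<a}.
\]
Let $S\ge0$ be the sum of the valuations of the other $n-1$ factors. We determine when the total valuation is at most $0$.

If $a\ne\bar1,\bar2$, then $h(\bar a)\ge2$ and this never happens.

If $a=\bar2$, we would need $b\ne1$ and $S=0$. But factors of valuation $0$ lead from $\bar2$ to $1$ and then stay at $1$, which forces $b=1$.

If $a=\bar1$, the total valuation is $S-1$. Suppose the sequence avoids $1$. Then the only available factor of valuation $0$ is $L_{\bar12}$. If it occurs at most once, then $S\ge n-2\ge2$. If it occurs twice, there is an additional return to $\bar1$, and $S\ge2k-1\ge3$. Suppose next that the sequence visits $1$. Since $b\ne1$, one of the other factors is some $L_{1t}$ with $t\ne1$, of valuation $h(t)\ge1$. So $S\le1$ forces $t=2$ and forces all remaining factors to have valuation $0$. The sequence is then
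\[
\bar1,\ 2,\ 1,\ \dots,\ 1,\ 2,\ \bar1 .
\]
By \eqref{eq:Lab} and \eqref{eq:valL}, its term is congruent to
\[
-q^{-2k}(-v_1v_2)\otimes(-v_1v_{\bar2})\otimes(-v_2v_{\bar2})^{\otimes(n-4)}\otimes(q\,v_2v_{\bar1})\otimes(-q^{2k-1}v_{\bar2}v_{\bar1})=(-1)^nv_{\tau_n}.
\]

We have shown that
\[
W_n+\sum_{i=1}^kq^{n-2i}c^{\otimes n}\equiv(-1)^nv_{\tau_n}.
\]
The Laurent polynomials $\sum_{i=1}^kq^{n-2i}$ and $[2k+1-n]_+$ agree modulo $q\Z[q]$, and the latter is bar invariant. The proposition follows by (B1).
\end{proof}

\section{The transfer map and dual canonical bases}\label{sec:transfer}

In this section we compare the ranks $K=k+1$ and $k\ge1$. Unmarked symbols refer to rank $K$, and primed symbols refer to rank $k$.

\subsection{Definition of the transfer map}

A letter of rank $K$ is called \emph{inner} if it is not $1$ or $\bar1$. The inner letters form an interval. We identify them with the letters of rank $k$ by $i\mapsto i-1$ and $\bar i\mapsto\overline{i-1}$, and denote this relabelling by $u\mapsto u^-$. Define
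\[
\res:V^{\otimes m}\to V'^{\otimes m},\qquad \res(v_u)=\begin{cases}v'_{u^-}&\text{if all letters of $u$ are inner},\\0&\text{otherwise}.\end{cases}
\]
The \emph{transfer map} is $\phi=(-q)^{-n}\res$, restricted to $I_K(n)$. For inner $a$ we have
\begin{equation}\label{eq:gamma}
\gamma_a=-q\,\gamma'_{a^-}.
\end{equation}

\begin{lem}\label{lem:phi}
We have $\phi(t_d)=t'_d$ and $\phi(\bar t_d)=\bar t'_d$ for every matching $d$. Consequently $\phi$ maps $I_K(n)$ onto $I_k(n)$ and commutes with $\psi$.
\end{lem}

\begin{proof}
By \eqref{eq:gamma} we have $\res c=-qc'$. By \eqref{eq:R} and \eqref{eq:gamma}, the matrix entries of $R$ between pairs of inner letters are those of $R'$. Moreover, $v_{b'}v_{a'}$ occurs in $R(v_av_b)$ only if $a'\ge a$.

Expand \eqref{eq:td}, and consider a term which contributes to an inner word $u$. The right leg of the cup moves from position $2$ to position $j$. Its letter starts at $\bar u_1$, increases weakly at each crossing, and ends at $u_j$. So it is inner throughout. At each crossing three of the four letters are now known to be inner, and the fourth is inner by conservation of weight. Therefore
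\[
\res t_d=R'_{j-1}\cdots R'_2\,(-qc'\otimes\res t_{d_0}),
\]
and $\phi(t_d)=t'_d$ by induction on $n$.

The proof for $\bar t_d$ is the same by \eqref{eq:Rinv}, except that the letter decreases weakly. The last assertion holds because the $t_d$ span and $\psi t_d=\bar t_d$.
\end{proof}

\begin{prop}\label{prop:phiring}
For $n\ge4$ we have $\phi(Y_n)=Y'_n$. Hence
\[
\phi(b^*_{\tau_n})=b'^*_{\tau_n}-(-1)^n\big([n-2k-1]_+-[n-2k-3]_+\big)\,c'^{\otimes n}.
\]
\end{prop}

\begin{proof}
We use \eqref{eq:Lab} and \eqref{eq:Laa}. If $a,b$ are inner, then $\res L_{ab}=-qL'_{a^-b^-}$ and $\theta_a=\theta'_{a^-}$. If $a\ne b$ and one of them is not inner, then $\res L_{ab}=0$. Finally $\res L_{11}=-c'$ and $\res L_{\bar1\bar1}=-q^2c'$. Thus
\[
\phi(W_n)=W'_n-(q^{2K-n}+q^{n-2K})\,c'^{\otimes n}.
\]
Since $[2K+1-n]-[2k+1-n]=q^{2K-n}+q^{n-2K}$, we obtain $\phi(Y_n)=Y'_n$. The second formula follows by applying Proposition~\ref{prop:ring} in both ranks.
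\end{proof}

\subsection{Clebsch--Gordan coefficients at $q=0$}

Let $V(\la)$ be the irreducible module of highest weight $\la$, with highest weight vector $v_\la$ and crystal base $(\cL(\la),B(\la))$ \cite{K91}. Let $\mathsf b_\la$ be the highest element of $B(\la)$. We identify the crystal of $V$ with the set of letters.

Since $V$ is minuscule, $V(\la)\otimes V$ is the direct sum of the $V(\la+\wt t)$, over the letters $t$ for which $\la+\wt t$ is dominant. By the tensor product rule and the uniqueness of crystal bases, we may choose the inclusions and projections
\[
\iota_{\la,t}:V(\la+\wt t)\to V(\la)\otimes V,\qquad \pi_{\la,t}:V(\la)\otimes V\to V(\la+\wt t)
\]
to be compatible with crystal bases. They identify $B(\la+\wt t)$ with the connected component of $\mathsf b_\la\otimes t$. Write
\[
\iota_{\la,t}(x)=\sum_af^a_{\la,t}(x)\otimes v_a .
\]
For a linear map $f$ between spaces with crystal lattices, $\val f$ denotes the largest $j$ such that $q^{-j}f$ preserves the lattices.

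\begin{lem}\label{lem:CG}
Let $\nu=\la+\wt t$. There is a scalar $\eta\in1+q\Ao$ such that, for all $a$ and $x$,
\begin{equation}\label{eq:bend}
f^a_{\la,t}(x)=\eta\,\frac{\gamma_{\bar a}}{\gamma_{\bar t}}\,\pi_{\nu,\bar t}(x\otimes v_{\bar a}).
\end{equation}
In particular, $\val f^a_{\la,t}\ge\max\big(0,\,h(t)-h(a)\big)$.
\end{lem}

\begin{proof}
The homomorphism $\gamma_{\bar t}^{-1}(\pi_{\nu,\bar t}\otimes1)(1\otimes c):V(\nu)\to V(\la)\otimes V$ sends $v_\nu$ to
\[
\sum_b\frac{\gamma_b}{\gamma_{\bar t}}\,\pi_{\nu,\bar t}(v_\nu\otimes v_b)\otimes v_{\bar b}.
\]
The terms with $b<\bar t$ vanish for weight reasons, and those with $b>\bar t$ are $\equiv0$. So this vector is congruent to $v_\la\otimes v_t$, as is $\iota_{\la,t}(v_\nu)$. The two homomorphisms are proportional, which gives \eqref{eq:bend}.

The bound $0$ holds because $\iota_{\la,t}$ preserves the lattices. The bound $h(\bar a)-h(\bar t)=h(t)-h(a)$ follows from \eqref{eq:bend}.
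\end{proof}

The next lemma is the source of the bound $n\le2k+1$.

\begin{lem}\label{lem:deep}
Let $2\le a\le K$, and suppose that $\la$ and $\la+\ve_a$ are dominant. Let $\mathsf b\in B(\la)$ have weight $\mu$ with $\mu_1=0$. If $\mathsf b\otimes a$ lies in the connected component of $\mathsf b_\la\otimes a$, then $(\rho,\la-\mu)\ge2K$.
\end{lem}

\begin{proof}
Let $\omega=\ve_1+\dots+\ve_{a-1}$. Since $\la_{a-1}>\la_a$, the weight $\kappa=\la-\omega$ is dominant. Embed $B(\la)$ in $B(\kappa)\otimes B(\omega)$, and write $\mathsf b=\mathsf b_1\otimes\mathsf b_2$.

Let $C\cong B(\omega+\ve_a)$ be the connected component of $\mathsf b_\omega\otimes a$. The subcrystal $B(\kappa)\otimes C$ contains $\mathsf b_\la\otimes a$, and hence contains $\mathsf b\otimes a$. So $\mathsf b_2\otimes a\in C$.

The only lowering operator which is nonzero on $\mathsf b_\omega\otimes a$ is $\tilde f_a$, and it increases the last letter. No lowering operator decreases the last letter. Hence $\mathsf b_2=\mathsf b_\omega$, and the first coordinate of $\wt\mathsf b_1=\mu-\omega$ is $-1$. By Weyl group symmetry, $\mu-\omega+2\ve_1$ is a weight of $V(\kappa)$. Therefore
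\[
(\rho,\la-\mu)=(\rho,\kappa-(\mu-\omega))\ge(\rho,2\ve_1)=2K .\qedhere
\]
\end{proof}

\subsection{Transfer of a path basis}

For $\tau\in\T_K(n)$, let $\la^j$ be the weight of the prefix of length $j$. Compose the maps $\iota_{\la^{j-1},\tau_j}$, each tensored with identity factors on the right. This gives a homomorphism
\[
\Q(q)=V(\la^{2n})\longrightarrow V(\la^0)\otimes V^{\otimes2n}=V^{\otimes2n}.
\]
Let $p_\tau$ be the image of $1$. Then $p_\tau\equiv v_\tau$, so the $p_\tau$ form an $\Ao$-basis of $I_K(n)\cap\cL$.

Let $u$ be a word of weight $0$ whose prefixes have weights $\mu^j$. The coefficient of $v_u$ in $p_\tau$ is the composition
\begin{equation}\label{eq:path}
(p_\tau,v_u)=f_1f_2\cdots f_{2n},\qquad f_j=f^{u_j}_{\la^{j-1},\tau_j}:V(\la^j)_{\mu^j}\to V(\la^{j-1})_{\mu^{j-1}}.
\end{equation}
We say that $u$ and $\tau$ have the \emph{same pattern} if their barred letters occupy the same positions.

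\begin{lem}\label{lem:same}
Let $u$ be an inner word of weight $0$ with the same pattern as $\tau\in\T_K(n)$. If $\tau\notin\T_k(n)$, then $(p_\tau,v_u)=0$. If $\tau\in\T_k(n)$, then
\[
(p_\tau,v_u)\in(-q)^n(1+q\Ao)\,(p'_\tau,v'_{u^-}).
\]
\end{lem}

\begin{proof}
Let $V(\la)^+$ be the sum of the weight spaces $V(\la)_\mu$ with $\sum_i\mu_i=|\la|$. It is the irreducible polynomial module of highest weight $\la$ for quantum $\mathfrak{gl}_K$. Let $V(\la)^\circ\subset V(\la)^+$ be the part with $\mu_1=0$. By the assumption on $u$, all weight spaces in \eqref{eq:path} lie in the spaces $V(\la^j)^\circ$.

If $\la$ has $K$ nonzero parts, then $V(\la)^\circ=0$. This proves the first claim.

Otherwise $V(\la)^\circ$ is irreducible under the generators with indices $2,\dots,K-1$. After shifting indices it is isomorphic to $V'(\la)^+$. Both spaces inherit crystal bases, and we identify them compatibly with these.

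For an unbarred letter $i$, the maps $\iota_{\la,i}$ and $\pi_{\la,i}$ restrict to homomorphisms between $V(\la+\ve_i)^\circ$ and $V(\la)^\circ\otimes V^\circ$, because all weights involved have nonnegative coordinates. Likewise $\iota'_{\la,i}$ and $\pi'_{\la,i}$ restrict to homomorphisms between $V'(\la+\ve_i)^+$ and $V'(\la)^+\otimes V'^+$. By Pieri's rule the spaces of such homomorphisms are one-dimensional. All four restrictions are compatible with crystal bases and nonzero modulo $q$. So corresponding restrictions differ by factors in $1+q\Ao$.

If $\tau_j$ is unbarred, it follows that $f_j\in(1+q\Ao)f'_j$. If $\tau_j=\bar i$ and $u_j=\bar a$, we use \eqref{eq:bend} in both ranks. Since $\gamma_i=\gamma'_i$ and $\gamma_a=-q\gamma'_{a-1}$, we get $f_j\in-q(1+q\Ao)f'_j$. There are $n$ barred letters, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:different}
Assume $n\le2k+1$. Let $u$ be an inner word of weight $0$ whose pattern differs from that of $\tau\in\T_K(n)$. Then $\val(p_\tau,v_u)>n$.
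\end{lem}

\begin{proof}
We may assume that all weight spaces in \eqref{eq:path} are nonzero. Put
\[
D_j=(\rho,\la^j-\mu^j),\qquad \delta_j=D_j-D_{j-1}=h(u_j)-h(\tau_j),\qquad w_j=\val f_j+\tfrac12\delta_j .
\]
Since $D_0=D_{2n}=0$, we have $\val(p_\tau,v_u)\ge\sum_jw_j$. Lemma~\ref{lem:CG} gives $w_j\ge\frac12|\delta_j|$.

If some $D_j\ge2K$, then
\[
\sum_jw_j\ge\tfrac12\sum_j|\delta_j|\ge2K>n .
\]

Now assume $D_j<2K$ for all $j$. We claim that $w_j\ge1$ whenever $\delta_j=0$, that is, whenever $u_j=\tau_j$. This letter is $a$ or $\bar a$ for some $2\le a\le K$.

In the first case, $f_j$ is nonzero modulo $q$ only if some $\mathsf b\in B(\la^{j-1})$ of weight $\mu^{j-1}$ has $\mathsf b\otimes a$ in the component of $\mathsf b_{\la^{j-1}}\otimes a$. In the second case \eqref{eq:bend} gives the same condition with $j$ in place of $j-1$. Both are excluded by Lemma~\ref{lem:deep}, since $\mu^{j-1}_1=\mu_1^j=0$. The claim follows.

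Hence $w_j\ge\frac12$ for all $2n$ values of $j$. At a position where the patterns differ we have $|\delta_j|\ge2$, and so $w_j\ge1$. Thus $\sum_jw_j>n$.
\end{proof}

\subsection{Compatibility with dual canonical bases}

\begin{thm}\label{thm:transfer}
Let $k\ge1$. The transfer map $\phi:I_{k+1}(n)\to I_k(n)$ satisfies
\[
\phi(b_\tau^*)=\begin{cases}b'^*_\tau&\text{if }\tau\in\T_k(n),\\0&\text{otherwise,}\end{cases}
\]
for all $\tau\in\T_{k+1}(n)$ if and only if $n\le2k+1$.
\end{thm}

\begin{proof}
If $n\ge2k+2$, then $n\ge4$, and the formula fails for $\tau=\tau_n$ by Proposition~\ref{prop:phiring}.

Let $n\le2k+1$. Lemmas~\ref{lem:same} and \ref{lem:different}, together with $p'_\tau\equiv v'_\tau$, show that $\phi(p_\tau)\equiv v'_\tau$ for $\tau\in\T_k(n)$, and that $\phi(p_\tau)\equiv0$ for the other $\tau$. Since
\[
b_\tau^*\in p_\tau+q\sum_\sigma\Ao\,p_\sigma ,
\]
the same congruences hold for $\phi(b_\tau^*)$. This vector has coefficients in $\A$, and it is fixed by $\psi$ by Lemma~\ref{lem:phi}. We conclude by (B1).
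\end{proof}

\section{The stable canonical basis}\label{sec:stable}

In this section we use the transfer maps to construct a basis of $\Delta_n$, and we determine the ranks to which it is adapted. The rank $k$ varies, and we write $b_\tau^{*(k)}$ when it has to be displayed.

\subsection{Construction}

For a matching $d$, number the arcs in the order of their left endpoints. Let $u(d)$ be the word with $i$ at the left end and $\bar i$ at the right end of the $i$th arc.

\begin{lem}\label{lem:diag}
For $k\ge n$ and matchings $d,d'$ we have
\[
(t_d,v_{u(d')})=\delta_{d,d'}\,(-q)^{n(n-1)/2}.
\]
Hence the $t_d$ form an $\A$-basis of the invariants with coefficients in $\A$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. In general, expand \eqref{eq:td} as in the proof of Lemma~\ref{lem:phi}. The word $u(d')$ begins with $1$. So the moving leg starts with the largest letter $\bar1$, and it keeps that letter. Thus the coefficient vanishes unless $\{1,j\}\in d'$.

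In that case all other letters of $u(d')$ are inner. By \eqref{eq:R}, each crossing leaves them unchanged and has coefficient $1$. What remains is the coefficient in $t_{d_0}$ of the inner word $w$ with $w^-=u(d'_0)$. By Lemma~\ref{lem:phi}, this is $(-q)^{n-1}$ times the coefficient of $u(d'_0)$ in rank $k-1$. The formula follows by induction.

The $t_d$ span $I_k(n)$ and have coefficients in $\A$. Together with the formula, this gives the last assertion.
\end{proof}

\begin{Def}
The \emph{stable canonical basis} of $\Delta_n$ consists of the elements
\[
B_\tau=(-q)^{-n(n-1)/2}\sum_d\big(b_\tau^{*(n)},v_{u(d)}\big)\,T_d,\qquad\tau\in\T(n).
\]
\end{Def}

By Lemma~\ref{lem:diag} we have $F_n(B_\tau)=b_\tau^{*(n)}$. By the same lemma and (B2), the $B_\tau$ form an $\A$-basis of $\bigoplus_d\A\,T_d$. In particular they form a $\Lambda$-basis of $\Delta_n$, and their coefficients do not involve $r$.

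\begin{thm}\label{thm:stable}
Let $k\ge1$.
\begin{enumerate}
\item If $n\le2k+1$, then $F_k(B_\tau)=b_\tau^*$ for $\tau\in\T_k(n)$, and $F_k(B_\tau)=0$ for all other $\tau$.
\item If $n\ge2k+2$, then
\[
F_k(B_{\tau_n})=b^*_{\tau_n}-(-1)^n[n-2k-1]\,b^*_{(1\bar1)^n}.
\]
\item Each $B_\tau$ is invariant under taking mirror images.
\end{enumerate}
\end{thm}

\begin{proof}
The coefficients of $B_\tau$ are free of $r$, so Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:compat}
\phi\big(F_{k+1}(B_\tau)\big)=F_k(B_\tau)\qquad\text{for all }k\ge1 .
\end{equation}

Part (1) holds for $k=n$. For $k\ge n$ the map $\phi$ is bijective and matches the dual canonical bases, by Theorem~\ref{thm:transfer}. So (1) follows for $k>n$ by ascending induction. For smaller $k$ with $n\le2k+1$, it follows from \eqref{eq:compat} and Theorem~\ref{thm:transfer} by descending induction.

For (2), Proposition~\ref{prop:ring} in rank $n$ gives $F_n(B_{\tau_n})=(-1)^nY_n$. By \eqref{eq:compat} and Proposition~\ref{prop:phiring}, we get $F_k(B_{\tau_n})=(-1)^nY_n$ in every rank $k\le n$. Now apply Proposition~\ref{prop:ring} in rank $k$.

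Finally, by (1), the difference between $B_\tau$ and its mirror image is killed by $F_k$ for all $k\ge n$. By Lemma~\ref{lem:diag}, its coefficients in the basis $T_d$ vanish at infinitely many values of $r$. So the difference is zero.
\end{proof}

\subsection{Uniqueness and the range of adaptedness}

\begin{thm}\label{thm:unique}
Let $\mathcal C$ be a $\Lambda$-basis of $\Delta_n$ which is adapted to infinitely many ranks. Then $\mathcal C$ is the stable canonical basis, up to multiplying each element by a unit of $\Lambda$. Moreover, $\mathcal C$ is adapted to rank $k$ if and only if $n\le2k+1$.
\end{thm}

\begin{proof}
Write $C\in\mathcal C$ as $\sum_\tau g_\tau B_\tau$ with $g_\tau\in\Lambda$. By Theorem~\ref{thm:stable}(1), for infinitely many $k\ge n$ at most one $g_\tau$ is nonzero at $r=-q^{2k+1}$. Hence the product of any two different $g_\tau$ has infinitely many zeros, and so it vanishes. Thus $C=g_\tau B_\tau$ for a single $\tau$. As $\mathcal C$ is a basis, $g_\tau$ is a unit.

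Units remain nonzero under every specialization, so we may assume that $\mathcal C=\{B_\tau\}$. It is adapted to rank $k$ when $n\le2k+1$, by Theorem~\ref{thm:stable}(1).

Let $n\ge2k+2$, and apply Theorem~\ref{thm:stable}(2). If $k\ge2$, then $F_k(B_{\tau_n})$ involves two different dual canonical basis elements. If $k=1$, then $F_k(B_{\tau_n})$ is a nonzero multiple of $c^{\otimes n}$. So is $F_k(B_{(1\bar1)^n})$, because $B_{(1\bar1)^n}$ is the row of $n$ cups. In both cases $\mathcal C$ is not adapted to rank $k$.
\end{proof}

\begin{cor}
The module $\Delta_n$ has a basis adapted to all ranks if and only if $n\le3$. In particular, no change of basis makes the conjecture of Fishel and Grojnowski true for all symplectic quantum groups.
\end{cor}

\begin{rem}
The smallest obstruction is the square $B_{\tau_4}$, with eight endpoints. It specializes to a dual canonical basis element for every $k\ge2$. For $k=1$, where it ought to vanish, it specializes to $-c^{\otimes4}$.
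\end{rem}

\end{document}
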